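\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ac}{\check{\mathbb{A}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\tE}{\widetilde{\mathrm{E}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bs}{\bm{s}}
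\newcommand{\bt}{\bm{t}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\Det}{Det}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Correlation functions of the elliptic Dyson model\\
for all test functions and all initial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori proved that the elliptic Dyson model with $\beta=2$ is determinantal for a restricted class of functionals, called observables, when the initial configuration has no multiple points. He conjectured an extension to multiple points. We solve the model without either restriction. For every number of particles and every initial configuration, each spatio-temporal correlation function is the expectation of a determinant of one explicit theta-function kernel, evaluated in a randomly moving complex frame. The frame is made of an elliptic Bessel process, a lattice-valued velocity and an imaginary Brownian bridge. Hence the generating function of arbitrary bounded test functions is an averaged Fredholm determinant. For observables the frame can be omitted. This proves Katori's conjecture once one argument in the conjectured kernel is corrected, and we show that the kernel as printed fails for every configuration with a multiple point. We also prove that observables are the only one-time functionals for which the frame can always be omitted, and that the underlying Brownian representation exists only for $\beta=2$.
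\end{abstract}

\section{Introduction}\label{sec:intro}

Let $g_t(x)=e^{-x^2/2t}/\sqrt{2\pi t}$, so that $g_t(y-x)$ is the transition density of a standard Brownian motion (BM). We fix an integer $N\ge2$ and a time $0<t_*<\infty$, and work on the circle $\T=\R/2\pi\Z$. Any other radius is reached by Brownian scaling. Put $\epsilon=(-1)^N$. Winding $g_t$ round the circle with signs gives the entire functions
\begin{align}
p(t,z)&=\sum_{w\in\Z}\epsilon^w g_t(z+2\pi w),\label{eq:p}\\
\theta_t(z)&=2\pi\sum_{w\in\Z}(-1)^w g_{N(t_*-t)}(\pi+2\pi w-z)
=\vartheta_1\Big(\frac{z}{2\pi};\frac{iN(t_*-t)}{2\pi}\Big),\label{eq:theta}
\end{align}
where $\vartheta_1$ is Jacobi's odd theta function. We abbreviate $\theta=\theta_0$.

Let $\kappa=\pi(N-1)$ for even $N$ and $\kappa=\pi(N-2)$ for odd $N$. For $\bx\in\R^N$ put $\overline x=\sum_jx_j-\kappa$, and let
\[
\A=\{\bx: x_1<\dots<x_N<x_1+2\pi\},\qquad
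\Ac=\{\bx\in\A:0<\overline x<2\pi\}.
\]
Katori's \emph{elliptic Dyson model} eDYS$^{(\beta)}$, $\beta>0$, is the system \cite{Kat15,Kat16}
\begin{equation}\label{eq:SDE}
dX_j=dB_j+\frac\beta2\sum_{k\ne j}\frac{\theta_t'}{\theta_t}(X_j-X_k)\,dt
+\frac\beta2\frac{\theta_t'}{\theta_t}(\overline X)\,dt,
\qquad 1\le j\le N,\quad t\in[0,t_*),
\end{equation}
where the $B_j$ are independent BMs and positions are read modulo $2\pi$. Every configuration $\xi$ of $N$ points on $\T$, with multiplicities allowed, equals $\sum_j\delta_{u_j}$ for some $\bu$ in the closure $\overline{\Ac}$. This $\bu$ is unique unless $\overline u\in\{0,2\pi\}$. We take $\bX(0)=\bu$.

The main theorem of \cite{Kat16} (Theorem 4.7 there) states that eDYS$^{(2)}$ is determinantal, with an explicit spatio-temporal kernel, under the following two restrictions.

\medskip
\noindent{\bf Restriction to observables}

\smallskip
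The theorem applies to functionals that are invariant under the reflections of the center of mass in the walls $\overline x=0$ and $\overline x=2\pi$. These are called observables. The condition is severe. For $N\ge3$ the functional $\exp\sum_jf(x_j)$ is an observable only if $f$ is almost everywhere constant (Proposition \ref{prop:maximal}). Thus the theorem gives neither the particle density nor the probability that a given arc is empty. The later paper \cite{Kat17} treats the other six families of affine root systems, and leaves the restriction for (\ref{eq:SDE}) in place.

\medskip
\noindent{\bf Restriction to configurations without multiple points}

\smallskip
The kernel of \cite{Kat16} is built from Lagrange interpolation at the points $u_j$, which must be distinct. Conjecture 5.1 of \cite{Kat16} proposes that the theorem remains true for multiple points, with a kernel given by contour integrals.

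\medskip
In this paper we remove both restrictions. For $\bu\in\overline{\Ac}$ with $0<\overline u<2\pi$, put
\begin{equation}\label{eq:phi}
\Pi(z)=\prod_{l=1}^N\theta(z-u_l),\qquad
\phi(z,\zeta)=\frac{\theta'(0)\,\theta(\overline u+z-\zeta)}{\theta(\overline u)\,\theta(z-\zeta)}\,
\frac{\Pi(z)}{\Pi(\zeta)},
\end{equation}
and for $s,t\in(0,t_*)$ define
\begin{align}
\K^\xi(s,x;t,y)={}&\int_\R dy'\,g_t(y')\sum_{a\in\supp\xi}
\Res_{\zeta=a}\big[p(s,x-\zeta)\,\phi(y+iy',\zeta)\big]\notag\\
&-\ind(s>t)\,p(s-t,x-y).\label{eq:K}
\end{align}
Without multiple points this is the kernel of \cite[Theorem 4.7]{Kat16}. Our main result, Theorem \ref{thm:main}, is that \emph{all} correlation functions of eDYS$^{(2)}$ are given by
\begin{equation}\label{eq:main0}
\rho(t_1,x_1;\dots;t_n,x_n)=\tE\,\E\det_{1\le j,k\le n}
\Big[\K^\xi\big(t_j,x_j-\Gamma(t_j);\,t_k,x_k-\Gamma(t_k)\big)\Big],
\end{equation}
where the times may be repeated, and
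\[
\Gamma(t)=\frac1N\Big\{S(t)-\overline u-\frac{t}{t_*}(\pi-\overline u-2\pi D)\Big\}
+\frac{i}{\sqrt N}\,\widetilde b(t).
\]
Here $S$ has the law of $\overline X$, which is a time change of the three-dimensional elliptic Bessel process. The integer $D$ is a difference of two sums of geometric random variables, and $\widetilde b$ is a Brownian bridge. The three are independent. The expectation $\E$ is over $(S,D)$, and $\tE$ is over $\widetilde b$. The identity is exact for each $N$. For $M$ distinct times it averages over $2M+1$ scalar variables with explicit laws, whatever $n$ and $N$ are. The cases $\overline u\in\{0,2\pi\}$ are covered by using the kernel of a rotated configuration.

For observables the frame $\Gamma$ may be set to zero (Theorem \ref{thm:conj}). This is Conjecture 5.1 of \cite{Kat16} with one correction. In the residue at $a$, the conjectured kernel has $\theta(\overline u+z-a)$ where (\ref{eq:phi}) has $\theta(\overline u+z-\zeta)$. The difference may be a misprint, and it is invisible at simple poles. We show that the correction is necessary whenever $\xi$ has a multiple point (Proposition \ref{prop:printed}).

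Several ingredients have precedents. The autonomous equation for $\overline X$, and the determinantal martingale for distinct starting points, are due to Katori \cite{Kat15,Kat16}. Sums over winding sectors of bridges appear in \cite{LW16} and \cite[Sec.~4.1]{Kat16}. Katori and Tanemura \cite{KT10} treated multiple points of the ordinary Dyson model by residues. Kernels analogous to (\ref{eq:K}), for bridges on $\R$ with equally spaced end points, were found by Johansson \cite{Joh04} and, for several times, by Mirsajjadi \cite{Mir26}. Cancelling a Gaussian center of mass by an imaginary shift is a known device for traceless matrices; see \cite[Sec.~10]{MM18}. Static circular ensembles with a fixed center of mass are studied in \cite{HH19,Nis24}. In our problem the center of mass described by $\K^\xi$ has a signed, non-Gaussian law. The new steps are to invert its signed part by a probability law, and to prove that the resulting deconvolution converges pointwise.

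In Sec.~\ref{sec:process} we construct the process from every starting point and separate its center of mass. In Sec.~\ref{sec:kernel} we identify the signed measure described by $\K^\xi$ (Proposition \ref{prop:signed}) and deduce the corrected conjecture. Formula (\ref{eq:main0}) is proved in Sec.~\ref{sec:frame}, where we also compute the particle density. Section \ref{sec:sharp} contains the three sharpness statements, and Sec.~\ref{sec:remarks} some final comments. The theta-function formulas we need are collected in Appendix \ref{sec:app}.

\section{Elliptic Dyson Model Started at an Arbitrary Configuration}\label{sec:process}

We take $\beta=2$ everywhere except in Sec.~\ref{sec:beta}.

\subsection{Separation of the center of mass}

Let $v_1,\dots,v_N\in\R$ represent the solutions of $e^{iNv}=-\epsilon$ modulo $2\pi$, and put $f_j(t,z)=p(t_*-t,v_j-z)$. We use the known evaluation
\begin{equation}\label{eq:h}
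h(t,\bx):=\det_{1\le j,k\le N}[f_j(t,x_k)]=\theta_t(\overline x)\,\Delta_t(\bx),
\qquad
\Delta_t(\bx)=c(t)\prod_{j<k}\theta_t(x_k-x_j),
\end{equation}
in which $c(t)\ne0$; see \cite[Proposition 5.6.3]{For10}, \cite{RS06}, or Appendix \ref{sec:app}. We order the $v_j$ so that $c(t)>0$.

Put $\be=(1,\dots,1)$ and $\bx^\circ=\bx-\overline x\,\be/N$. Let $\bb$ be an $N$-dimensional BM started at $\bu$, with law $\rP^{\bu}$ and expectation $\rE^{\bu}$. Then $\bb^\circ$ and $\overline b$ are independent, and $\overline b(t)$ has variance $Nt$. Let $\sigma$ be the exit time of $\bb$ from $\A$, which depends only on $\bb^\circ$. Let $\overline\sigma$ be the exit time of $\overline b$ from $(0,2\pi)$.

Part (i) of the next lemma is the case $\beta=2$ of \cite[Proposition 3.3]{Kat16}. Part (ii) is the usual monotonicity argument for convex potentials, as in \cite{CL97}.

\begin{lem}\label{lem:process}
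{\rm(i)} For $\bu\in\Ac$, equation (\ref{eq:SDE}) has a unique strong solution $\bX^{\bu}$. It stays in $\Ac$, and its law on $[0,T]$, $T<t_*$, has density
\begin{equation}\label{eq:RN}
\ind(\sigma>T)\frac{\Delta_T(\bb^\circ(T))}{\Delta_0(\bu^\circ)}
\times\ind(\overline\sigma>T)\frac{\theta_T(\overline b(T))}{\theta(\overline u)}
\end{equation}
with respect to $\rP^{\bu}$. The processes $\bZ=\bX^\circ$ and $S=\overline X$ are independent, and their laws are given by the two factors of (\ref{eq:RN}).

{\rm(ii)} Solutions driven by the same BMs satisfy $|\bX^{\bu}(t)-\bX^{\bu'}(t)|\le|\bu-\bu'|$.
\end{lem}

\begin{proof}
(i) On $[0,T]\times\R^N$ the function $h$ is bounded and solves $(\partial_t+\frac12\nabla^2)h=0$. It is positive in $\Ac$ and vanishes on $\partial\Ac$, and $\nabla\log h$ is the drift in (\ref{eq:SDE}). By Girsanov's theorem, (\ref{eq:RN}) is the density of a solution that stays in $\Ac$. The drift is locally Lipschitz there, so the solution is strong and pathwise unique. The two factors are functions of independent processes. The second has mean one, because $\theta_t(\overline b(t))$ is a martingale that vanishes at $\overline\sigma$. Hence so has the first.

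(ii) By (\ref{eq:concave}), $\log h(t,\cdot)$ is concave on the convex set $\Ac$. Therefore $|\bX^{\bu}(t)-\bX^{\bu'}(t)|^2$ has a nonpositive derivative.
\end{proof}

For $\bu\in\partial\Ac$ we define $\bX^{\bu}$ as the uniform limit of $\bX^{\bu'}$ as $\Ac\ni\bu'\to\bu$. Remark 1 below shows that it is the unique solution of (\ref{eq:SDE}) entering $\Ac$ from $\bu$. For every $\bu\in\overline{\Ac}$ we now have
\begin{equation}\label{eq:split}
\bX(t)=\bZ(t)+\frac{S(t)}N\,\be,
\end{equation}
where $\bZ$ and $S$ are independent, and the law of $\bZ$ depends only on $\bu^\circ$.

Fix times $0<t_1<\dots<t_M<t_*$. For $\bq\in\Z^M$ and a function $\gamma$ of time, write $\bq\cdot\gamma=\sum_mq_m\gamma(t_m)$ and $\bq\cdot\bt=\sum_mq_mt_m$. Put
\[
\psi(\bq)=\E\big[e^{i\bq\cdot S/N}\big].
\]

\begin{lem}\label{lem:decay}
For every $\overline u\in[0,2\pi]$ we have $\sum_{\bq\in\Z^M}|\psi(\bq)|<\infty$.
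\end{lem}

\begin{proof}
The transition density of $\overline b$ absorbed at $0$ and $2\pi$ is
\[
p^{\rm ab}(t;a,s)=\frac1\pi\sum_{n\ge1}e^{-Nn^2t/8}\sin\frac{na}2\sin\frac{ns}2 .
\]
By (\ref{eq:RN}), the vector $(S(t_m))_{m=1}^M$ has the density
\begin{equation}\label{eq:Sdens}
\frac{p^{\rm ab}(t_1;\overline u,s_1)}{\theta(\overline u)}
\prod_{m=2}^Mp^{\rm ab}(t_m-t_{m-1};s_{m-1},s_m)\;\theta_{t_M}(s_M)
\end{equation}
on $[0,2\pi]^M$. The zeros of $\theta$ are simple, so for $\overline u\in\{0,2\pi\}$ the same formula holds with the first ratio replaced by its termwise limit. In all cases the density is smooth on the closed cube and vanishes on each face. Two integrations by parts in each variable with $q_m\neq0$ give $|\psi(\bq)|\le C\prod_m(1+|q_m|)^{-2}$.
\end{proof}

\subsection{Correlation measures and observables}

Let $\bn=(n_1,\dots,n_M)$ be nonnegative integers with sum $n$. We write points of $\T^n$ as $\bx=(x^{(m)}_j)$, where $1\le m\le M$ and $1\le j\le n_m$. For a bounded measurable function $\varphi$ on $\T^n$ put
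\[
F_\varphi(\by^{(1)},\dots,\by^{(M)})=\sum_{\iota_1,\dots,\iota_M}
\varphi\big((y^{(m)}_{\iota_m(j)})_{m,j}\big),\qquad \by^{(m)}\in\R^N,
\]
where $\iota_m$ runs over the injections of $\{1,\dots,n_m\}$ into $\{1,\dots,N\}$. For a process $\bY$ in $\R^N$ we abbreviate $F(\bY)=F(\bY(t_1),\dots,\bY(t_M))$. The \emph{correlation measure} of $\bY$ is the finite measure on $\T^n$ that integrates $\varphi$ to $\E[F_\varphi(\bY)]$. We denote the correlation measure of $\bX$ by $\rho_{\bn}$, and use the same symbol for a measure and its density. For bounded measurable test functions $\chi_{t_m}$ on $\T$,
\begin{equation}\label{eq:Psi}
\Psi[\chi]:=\E\Big[\prod_{m=1}^M\prod_{j=1}^N\big(1+\chi_{t_m}(X_j(t_m))\big)\Big]
=\sum_{\bn}\frac1{\prod_mn_m!}\int\prod_{m,j}\chi_{t_m}(x_j^{(m)})\,\rho_{\bn}(d\bx).
\end{equation}
With a kernel $\K$ we associate the determinants
\begin{equation}\label{eq:R}
R_{\bn}(\bx)=\det\Big[\K\big(t_m,x^{(m)}_j;t_{m'},x^{(m')}_k\big)\Big]_{(m,j),(m',k)} .
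\end{equation}
The Fredholm determinant $\Det[\delta+\K\chi]$ is the series in (\ref{eq:Psi}) with $R_{\bn}(\bx)d\bx$ in place of $\rho_{\bn}$.

The orthogonal reflections in the walls $\overline x=0$ and $\overline x=2\pi$ are
\[
\mathsf r(\bx)=\bx-\frac{2\overline x}N\be,\qquad
\mathsf r'(\bx)=\bx+\frac{2(2\pi-\overline x)}N\be .
\]

\begin{df}\label{df:obs}
An \emph{observable} is a bounded measurable function on $(\R^N)^M$ which, in each of its $M$ arguments, is invariant under permutations, under translations by $2\pi\Z^N$, and under $\mathsf r$ and $\mathsf r'$. We call $\K$ a \emph{correlation kernel for observables} if
\[
\E[F(\bX)]=\sum_{\bn}\int\varphi_{\bn}R_{\bn}\,d\bx
\]
for all choices of times, whenever a finite sum $F=\sum_{\bn}F_{\varphi_{\bn}}$ is an observable.
\end{df}

In \cite[Definition 4.1]{Kat16} the invariance under reflection of $\overline x$ is displayed by means of elementary symmetric polynomials. What the reflection principle used there requires is invariance under $\mathsf r$ and $\mathsf r'$, and we read the definition in this way. The second part of Definition \ref{df:obs} includes the requirement of \cite[Definition 4.6]{Kat16}, that $\Psi[\chi]=\Det[\delta+\K\chi]$ whenever the product in (\ref{eq:Psi}) is an observable.

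\section{Determinantal Property with Multiple Points}\label{sec:kernel}

In this section $\bu\in\overline{\Ac}$ and $0<\overline u<2\pi$.

\subsection{Properties of the kernel}

Let $\cV$ be the space of entire functions $f$ with
\begin{equation}\label{eq:V}
f(z+2\pi)=\epsilon f(z),\qquad f(z+iNt_*)=-\epsilon\,e^{-iNz+N^2t_*/2}f(z).
\end{equation}
The functions $f_j(0,\cdot)$ form a basis of $\cV$ (Appendix \ref{sec:app}). Termwise Gaussian integration, which converges absolutely for $0<t<t_*$, gives
\begin{equation}\label{eq:back}
\int_\R g_t(y')f_j(0,y+iy')\,dy'=f_j(t,y),\qquad y\in\C .
\end{equation}

The function $p(s,x-\zeta)\phi(z,\zeta)$ is $2\pi$-periodic in $\zeta$, so in (\ref{eq:K}) we may represent each point of $\supp\xi$ by any real number $a$. Let $d_a$ be its multiplicity. For $0\le j<d_a$ and $\Pi(z)\ne0$, put
\[
\Phi_{a,j}(z)=\Res_{\zeta=a}\,(\zeta-a)^j\phi(z,\zeta).
\]
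We show below that $\Phi_{a,j}$ extends to an entire function, and residues are always understood through this extension. Then (\ref{eq:K}) reads
\begin{gather}
\K^\xi(s,x;t,y)=\sum_a\sum_{j=0}^{d_a-1}\frac{\partial_a^jp(s,x-a)}{j!}\,\cM_{a,j}(t,y)-\ind(s>t)p(s-t,x-y),\label{eq:K2}\\
\cM_{a,j}(t,y)=\int_\R g_t(y')\Phi_{a,j}(y+iy')\,dy'.\notag
\end{gather}

\begin{lem}\label{lem:kernel}
{\rm(i)} Each $\Phi_{a,j}$ belongs to $\cV$. The determinants $R_{\bn}$ of $\K^\xi$ are entire and $2\pi$-periodic in each variable.

{\rm(ii)} For fixed $s,t$, the kernel is continuous in $\bu$, uniformly in $x,y\in\R$.

{\rm(iii)} If $\bu\in\Ac$, then $\Phi_{u_k,0}(u_l)=\delta_{kl}$ and $\det[\cM_{u_k,0}(t,x_j)]=h(t,\bx)/h(0,\bu)$.
\end{lem}

\begin{proof}
(i) The quotient $\Phi_{a,j}(z)/\Pi(z)$ is a linear combination of derivatives of order less than $d_a$ of $\theta(\overline u+z-a)/\theta(z-a)$. Its poles are cancelled by the zeros of $\Pi$, so $\Phi_{a,j}$ is entire. By (\ref{eq:quasi}), the shift $z\mapsto z+2\pi$ multiplies $\phi(z,\zeta)$ by $\epsilon$. The shift $z\mapsto z+iNt_*$ multiplies it by
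\[
e^{-i\overline u}\,\epsilon\,e^{-iNz+i\sum_lu_l+N^2t_*/2}=-\epsilon\,e^{-iNz+N^2t_*/2},
\]
because $e^{i\kappa}=-1$. These factors do not depend on $\zeta$, so $\Phi_{a,j}\in\cV$. By (\ref{eq:back}), $\cM_{a,j}(t,\cdot)$ is a linear combination of the $f_l(t,\cdot)$. Thus $\K^\xi$ is entire in $(x,y)$, and a shift of one variable by $2\pi$ multiplies one row and one column of (\ref{eq:R}) by $\epsilon$.

(ii) By (i) we can write
\[
\sum_a\Res_{\zeta=a}\big[p(s,x-\zeta)\phi(z,\zeta)\big]=\sum_{l=1}^NA_l(s,x)f_l(0,z),
\]
and the first term of (\ref{eq:K}) is then $\sum_lA_l(s,x)f_l(t,y)$. Choose real points $z_1,\dots,z_N$ outside $\supp\xi$ with $\det[f_l(0,z_k)]\ne0$. At $z=z_k$, and for all starting points near $\bu$, the left side is an integral over fixed small circles round the points of $\supp\xi$. It is therefore continuous in the starting point, uniformly in $x\in\R$. The $A_l$ are fixed linear combinations of these $N$ values.

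(iii) In this case
\[
\Phi_{u_k,0}(z)=\frac{\theta(\overline u+z-u_k)}{\theta(\overline u)}\prod_{l\ne k}\frac{\theta(z-u_l)}{\theta(u_k-u_l)},
\]
which gives the first claim. The matrix expressing these functions in the basis $f_l(0,\cdot)$ therefore has determinant $1/h(0,\bu)$. Now apply (\ref{eq:back}).
\end{proof}

\subsection{A signed mixture of bridges}

For $\alpha\in(0,2\pi)$ and $w\in\Z$ put
\begin{equation}\label{eq:mu}
\lambda(t)=\alpha+(\pi-\alpha)\frac t{t_*},\qquad
\mu(w)=\frac{2\pi(-1)^wg_{Nt_*}(\pi+2\pi w-\alpha)}{\theta(\alpha)} .
\end{equation}
By (\ref{eq:theta}), $\mu$ is an absolutely summable signed measure of total mass one. Let $b_*$ be a standard Brownian bridge from $0$ to $0$ of duration $t_*$, independent of $\bZ$. Define
\[
S^{(w)}(t)=\lambda(t)+\frac{2\pi wt}{t_*}+\sqrt N\,b_*(t),\qquad
\bY^{(w)}(t)=\bZ(t)+\frac{S^{(w)}(t)}N\,\be .
\]
Let $\overline b$ start at $\alpha$. On $[0,T]$ the bridge $S^{(w)}$ has density
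\[
\frac{g_{N(t_*-T)}(\pi+2\pi w-\overline b(T))}{g_{Nt_*}(\pi+2\pi w-\alpha)}
\]
with respect to the law of $\overline b$. So for bounded functionals $G$ of the path on $[0,T]$,
\begin{equation}\label{eq:bridges}
\sum_w\mu(w)\,\E[G(S^{(w)})]=\rE\Big[G(\overline b)\,\frac{\theta_T(\overline b(T))}{\theta(\alpha)}\Big].
\end{equation}

\begin{prop}\label{prop:signed}
Take $\alpha=\overline u$, and let $\rho^{(w)}_{\bn}$ be the correlation measure of $\bY^{(w)}$. Whether or not $\xi$ has multiple points, the determinants of $\K^\xi$ satisfy
\begin{equation}\label{eq:signed}
R_{\bn}(\bx)\,d\bx=\sum_{w\in\Z}\mu(w)\,\rho_{\bn}^{(w)}(d\bx).
\end{equation}
In particular $R_{\bn}\equiv0$ if some $n_m>N$.
\end{prop}

\begin{proof}
Assume first that $\bu\in\Ac$. Let $F$ be bounded, and symmetric and periodic in each of its $M$ arguments. We compute
\begin{equation}\label{eq:I}
I(F)=\rE^{\bu}\Big[F(\bb)\,\frac{h(t_M,\bb(t_M))}{h(0,\bu)}\Big]
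\end{equation}
in two ways.

The function $h$ is antisymmetric, and it gains a factor $\epsilon$ when one coordinate is shifted by $2\pi$. Fold the integrals onto $[0,2\pi)$ and antisymmetrize, starting with the last time. With $t_0=0$ and $\bx^{(0)}=\bu$, Lemma \ref{lem:kernel}(iii) gives
\[
I(F)=\frac1{(N!)^M}\int_{[0,2\pi)^{NM}}F\,
\prod_{m=1}^M\det\big[p(t_m-t_{m-1},x_j^{(m)}-x_k^{(m-1)})\big]
\det\big[\cM_{u_k,0}(t_M,x^{(M)}_j)\big]\,d\bx .
\]
The kernels $p$ form a semigroup on $[0,2\pi)$, and
\[
\int_0^{2\pi}p(t-s,y-x)\cM_{u_k,0}(t,y)\,dy=\cM_{u_k,0}(s,x),\qquad
\cM_{u_k,0}(0,u_l)=\delta_{kl}.
\]
Under these relations the Eynard--Mehta theorem \cite{EM98,BR05} states that the above product of determinants has total mass one, and that its correlation functions are the determinants of
\[
\sum_kp(s,x-u_k)\cM_{u_k,0}(t,y)-\ind(s>t)p(s-t,x-y).
\]
It is an algebraic identity and needs no positivity; see also \cite[Theorem 1.3]{Kat14}. Hence $I(F_\varphi)=\int\varphi R_{\bn}\,d\bx$.

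On the other hand, on the event $\sigma\le t_M$ reflect the path after time $\sigma$ in the wall of $\A$ that it has hit. This preserves $\rP^{\bu}$ and $F$, and changes the sign of $h$. We may therefore insert $\ind(\sigma>t_M)$ in (\ref{eq:I}). The weight then becomes (\ref{eq:RN}) without the factor $\ind(\overline\sigma>t_M)$. By Lemma \ref{lem:process}(i) and (\ref{eq:bridges}),
\[
I(F)=\sum_w\mu(w)\,\E[F(\bY^{(w)})].
\]
This proves (\ref{eq:signed}) for $\bu\in\Ac$.

For general $\bu$, take $\bu'\in\Ac$ tending to $\bu$ with $\overline{u'}=\overline u$. Then $\mu$ and $S^{(w)}$ do not change, $\bZ$ converges uniformly by Lemma \ref{lem:process}(ii), and $R_{\bn}$ converges uniformly on $\T^n$ by Lemma \ref{lem:kernel}(ii). Testing (\ref{eq:signed}) against continuous functions completes the proof.
\end{proof}

We can now prove the corrected conjecture.

\begin{thm}\label{thm:conj}
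For every $\bu\in\overline{\Ac}$ with $0<\overline u<2\pi$, with arbitrary multiplicities, $\K^\xi$ is a correlation kernel for observables of eDYS$^{(2)}$.
\end{thm}

\begin{proof}
Let $F$ be an observable. By Proposition \ref{prop:signed} it suffices to show that $\E[F(\bX)]=\sum_w\mu(w)\E[F(\bY^{(w)})]$. Fix the path $\bZ$ and put $G(\gamma)=F(\bZ+\gamma\be/N)$. This is a function of $\gamma(t_1),\dots,\gamma(t_M)$, and it is unchanged when any one of these values is reflected in $0$ or in $2\pi$. The function $\theta_{t_M}$ is odd under both reflections. Reflecting $\overline b$ after time $\overline\sigma$ shows that we may insert $\ind(\overline\sigma>t_M)$ on the right of (\ref{eq:bridges}), taken with $T=t_M$. By (\ref{eq:RN}) the result is $\E[G(S)]$. Averaging over $\bZ$ and using (\ref{eq:split}) finishes the proof.
\end{proof}

\section{Spatio-Temporal Correlations for All Test Functions}\label{sec:frame}

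\subsection{The random frame}

The signed measure $\mu$ has a convolution inverse which is a probability law. For $\alpha\in(0,2\pi)$ and $n\ge1$, put
\[
a_n^+=\exp\Big[-\frac{2\pi(2\pi n-\alpha)}{Nt_*}\Big],\qquad
a_n^-=\exp\Big[-\frac{2\pi(2\pi(n-1)+\alpha)}{Nt_*}\Big].
\]
These numbers lie in $(0,1)$ and are summable. Let $D_n^\pm$ be independent random variables taking the value $k\in\{0,1,2,\dots\}$ with probability $(1-a_n^\pm)(a_n^\pm)^k$. Almost surely only finitely many are nonzero, and we put
\begin{equation}\label{eq:D}
D=\sum_{n\ge1}(D_n^+-D_n^-).
\end{equation}

\begin{lem}\label{lem:D}
For $|\omega|=1$, the sum $\widehat\mu(\omega)=\sum_w\mu(w)\omega^w$ is nonzero, and $\E[\omega^D]=1/\widehat\mu(\omega)$.
\end{lem}

\begin{proof}
The triple product formula (\ref{eq:triple}) gives
\[
\widehat\mu(\omega)=\prod_{n\ge1}\frac{(1-a_n^+\omega)(1-a_n^-\omega^{-1})}{(1-a_n^+)(1-a_n^-)} .
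\]
A geometric variable with parameter $a$ has generating function $(1-a)/(1-a\omega)$.
\end{proof}

This is a signed counterpart of Kemp's factorization of the discrete normal law by the triple product \cite{Kem97}.

\begin{df}\label{df:frame}
Let $\bu\in\overline{\Ac}$. Put $\alpha=\overline u$ if $0<\overline u<2\pi$, and $\alpha=\pi$ otherwise. Let $\K$ be the kernel (\ref{eq:K}) of the starting point $\bu^\circ+\alpha\be/N$, so that $\K=\K^\xi$ in the first case. Take three independent objects: the process $S$ started at $\overline u$, with law (\ref{eq:Sdens}); the variable $D$ of (\ref{eq:D}); and a standard Brownian bridge $\widetilde b$ from $0$ to $0$ of duration $t_*$. The \emph{frame} is
\begin{equation}\label{eq:Gamma}
\Gamma(t)=\frac1N\Big\{S(t)-\lambda(t)+\frac{2\pi Dt}{t_*}\Big\}+\frac i{\sqrt N}\,\widetilde b(t).
\end{equation}
We put $\K_\Gamma(s,x;t,y)=\K(s,x-\Gamma(s);t,y-\Gamma(t))$. Expectations over $(S,D)$ and over $\widetilde b$ are written $\E$ and $\tE$.
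\end{df}

Let $C(\bq)=\sum_{m,m'}q_mq_{m'}(t_m\wedge t_{m'}-t_mt_{m'}/t_*)$, the variance of $\bq\cdot\widetilde b$. The signed analogue of $\psi$ is
\begin{align}
\psi^\sharp(\bq)&:=\sum_w\mu(w)\,\E\big[e^{i\bq\cdot S^{(w)}/N}\big]
=e^{i\bq\cdot\lambda/N}\,\widehat\mu\big(e^{2\pi i\bq\cdot\bt/Nt_*}\big)\,e^{-C(\bq)/2N}\label{eq:sharp}\\
&=\frac{\theta(\alpha+i\bq\cdot\bt)}{\theta(\alpha)}
\exp\Big[\frac{i\alpha}N\sum_mq_m-\frac1{2N}\sum_{m,m'}q_mq_{m'}(t_m\wedge t_{m'})\Big].\label{eq:sharp2}
\end{align}
The last line follows from (\ref{eq:theta}) and (\ref{eq:gshift}). We have $\psi^\sharp(\bm0)=1$, and $\psi^\sharp$ never vanishes, by Lemma \ref{lem:D}.

\subsection{Correlation functions of eDYS$^{(2)}$}

\begin{thm}\label{thm:main}
Let $N\ge2$, and let $\bu\in\overline{\Ac}$ be arbitrary. For all times $0<t_1<\dots<t_M<t_*$ and all $\bn$, the correlation measure of eDYS$^{(2)}$ has a continuous density, and at every $\bx\in\T^n$,
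\begin{equation}\label{eq:main}
\rho_{\bn}(\bx)=\tE\Big[\,\E\det\Big[\K_\Gamma\big(t_m,x^{(m)}_j;t_{m'},x^{(m')}_k\big)\Big]_{(m,j),(m',k)}\Big].
\end{equation}
For each fixed $\widetilde b$ the determinant is bounded. The supremum over $\bx$ of the modulus of the inner expectation is $\tE$-integrable. For all bounded measurable test functions,
\begin{equation}\label{eq:Fred}
\Psi[\chi]=\tE\big[\,\E\Det[\delta+\K_\Gamma\chi]\,\big].
\end{equation}
\end{thm}

\begin{proof}
We drop the index $\bn$. Let $R$ be the determinant (\ref{eq:R}) of $\K$, and let $\nu$ be the correlation measure of $\bZ$.

\emph{Step 1: Fourier components.} For $\bs\in\C^M$, let $\bx+\bs$ be the point with coordinates $x_j^{(m)}+s_m$. For real $\bs$, let $\tau_{\bs}$ denote the push-forward of measures on $\T^n$ under this shift. For a finite complex measure $\eta$ on $\T^n$ and $\bq\in\Z^M$, put
\[
\eta_{\bq}=\frac1{(2\pi)^M}\int_{\T^M}e^{-i\bq\cdot\bs}\,\tau_{\bs}\eta\,d\bs .
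\]
Then $(\tau_{\bs}\eta)_{\bq}=e^{i\bq\cdot\bs}\eta_{\bq}$. The measures $\eta_{\bq}$ determine $\eta$, since each Fourier coefficient of $\eta$ is the corresponding coefficient of one of them.

By (\ref{eq:split}), $\rho$ is the average of $\tau_{\bs}\nu$ over $s_m=S(t_m)/N$. The starting points $\bu$ and $\bu^\circ+\alpha\be/N$ give the same process $\bZ$. So by Proposition \ref{prop:signed}, $R$ is the signed average of $\tau_{\bs}\nu$ over $s_m=S^{(w)}(t_m)/N$. Hence
\begin{equation}\label{eq:components}
\rho_{\bq}=\psi(\bq)\,\nu_{\bq},\qquad R_{\bq}=\psi^\sharp(\bq)\,\nu_{\bq}.
\end{equation}

\emph{Step 2: a uniform bound.} Since $R$ is continuous and $\psi^\sharp(\bq)\ne0$, every $\nu_{\bq}$ has a continuous density. Since $\nu$ is a positive measure,
\[
|\nu_{\bq}|\le\nu_{\bm0}=R_{\bm0}\le\|R\|_\infty,
\]
where the norm is taken on the real torus. By Lemma \ref{lem:decay},
\begin{equation}\label{eq:summable}
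\sum_{\bq}\|\rho_{\bq}\|_\infty\le\|R\|_\infty\sum_{\bq}|\psi(\bq)|<\infty .
\end{equation}
Thus $\rho$ has the continuous density $\sum_{\bq}\rho_{\bq}$.

\emph{Step 3: averaging over the frame.} By Lemma \ref{lem:kernel}(i), $R(\bx-\bs)$ is entire and periodic in $\bs$. It is therefore bounded when $\operatorname{Im}\bs$ is bounded, and on such sets its Fourier series
\[
R(\bx-\bs)=\sum_{\bq}e^{i\bq\cdot\bs}R_{\bq}(\bx)
\]
converges absolutely and uniformly. Fix $\widetilde b$ and put $s_m=\Gamma(t_m)$. The left side is then the determinant in (\ref{eq:main}), and we may apply $\E$ term by term. Lemma \ref{lem:D} and (\ref{eq:sharp}) give
\[
\E\big[e^{i\bq\cdot\Gamma}\big]=\frac{\psi(\bq)}{\psi^\sharp(\bq)}\,W_{\bq},\qquad
W_{\bq}=\exp\Big[-\frac{\bq\cdot\widetilde b}{\sqrt N}-\frac{C(\bq)}{2N}\Big].
\]
With (\ref{eq:components}) this yields
\[
\E[R(\bx-\Gamma)]=\sum_{\bq}\rho_{\bq}(\bx)\,W_{\bq}.
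\]
Each $W_{\bq}$ is positive and has $\tE[W_{\bq}]=1$. By (\ref{eq:summable}), the majorant $\sum_{\bq}\|\rho_{\bq}\|_\infty W_{\bq}$ is $\tE$-integrable. We may therefore apply $\tE$ term by term, which proves (\ref{eq:main}).

Finally, $R_{\bn}$ vanishes identically on $\C^n$ when some $n_m>N$. So the Fredholm series is a finite sum, and (\ref{eq:Fred}) follows from (\ref{eq:Psi}), (\ref{eq:main}) and Fubini's theorem.
\end{proof}

\noindent{\bf Remark 1.}
The theorem implies that $\bX^{\bu}(t')\in\Ac$ almost surely for each $t'\in(0,t_*)$, also when $\bu\in\partial\Ac$. By Lemma \ref{lem:process}, applied from time $t'$, the process $\bX^{\bu}$ agrees on $[t',t_*)$ with the solution started at $\bX^{\bu}(t')$. Thus it lies in $\Ac$ and solves (\ref{eq:SDE}) for all $t\in(0,t_*)$. The same contraction estimate, with $t'\downarrow0$, shows that it is the only continuous process started at $\bu$ with these properties. Moreover, a point of $\Ac$ is determined by its unlabeled configuration on $\T$. Hence (\ref{eq:main}) with all $n_m=N$ gives the finite-dimensional densities of the labeled diffusion as well.

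\medskip
\noindent{\bf Remark 2.}
The proof gives the equivalent, uniformly convergent formula
\begin{equation}\label{eq:mult}
\rho=\sum_{\bq\in\Z^M}\frac{\psi(\bq)}{\psi^\sharp(\bq)}\,R_{\bq}.
\end{equation}
The multiplier $\psi/\psi^\sharp$ is unbounded already for $M=1$. Otherwise $\psi$ would have Gaussian decay by (\ref{eq:sharp}), and $S(t_1)/N$ would have an analytic density on $\T$, although it is confined to $[0,2\pi/N]$. So this multiplier cannot be produced by a real frame.

\subsection{Particle density}

The next lemma evaluates Fourier coefficients of kernels of the form (\ref{eq:K2}).

\begin{lem}\label{lem:shift}
Let $\Phi$ be entire with $\Phi(z+2\pi)=\epsilon\Phi(z)$. Assume that $|\Phi(x+iy)|\le C_Te^{y^2/2T}$ for each $0<T<t_*$, and put $\cM(t,x)=\int g_t(y)\Phi(x+iy)\,dy$. Then for $k\in\Z$, $a\in\R$ and $0<t<t_*$,
\[
\int_0^{2\pi}e^{ikx}p(t,x-a)\cM(t,x)\,dx=e^{ika-k^2t/2}\,\Phi(a+ikt).
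\]
\end{lem}

\begin{proof}
Write $\Phi(z)=\sum_lc_le^{ilz}$ with $l\in\Z+N/2$. A shift of contour gives $|c_l|\le C_Te^{-l^2T/2}$. Hence $\cM(t,x)=\sum_lc_le^{ilx+l^2t/2}$, and the integral equals $\sum_lc_l\exp[i(l+k)a-(l+k)^2t/2+l^2t/2]$. This is the right side.
\end{proof}

The assumptions hold for the $f_j(0,\cdot)$, and so for all elements of $\cV$.

\begin{cor}\label{cor:density}
For every $\bu\in\overline{\Ac}$, $k\in\Z\setminus\{0\}$ and $0<t<t_*$,
\[
\E\sum_{j=1}^Ne^{ikX_j(t)}
=\E\big[e^{ik(S(t)-\overline u)/N}\big]\,e^{-(N-1)k^2t/2N}\,
\frac{\theta'(0)}{\theta(ikt)}\sum_{a\in\supp\xi}\Res_{\zeta=a}\frac{e^{ik\zeta}\,\Pi(\zeta+ikt)}{\Pi(\zeta)} .
\]
At zeros of $\theta(ikt)$ the right side is read by continuity in $t$.
\end{cor}

\begin{proof}
For $\bu\in\Ac$, (\ref{eq:components}) and Lemma \ref{lem:shift} show that the left side is
\[
\frac{\psi(k)}{\psi^\sharp(k)}\,e^{-k^2t/2}\sum_je^{iku_j}\Phi_{u_j,0}(u_j+ikt).
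\]
Inserting (\ref{eq:sharp2}) cancels the factor $\theta(\overline u+ikt)/\theta(\overline u)$ and gives the formula. Both sides are continuous in $\bu\in\overline{\Ac}$, as is seen by writing the residues as integrals over fixed circles.
\end{proof}

\section{Sharpness of the Results}\label{sec:sharp}

\subsection{The conjectured kernel}

Let $\K^\flat$ be the kernel printed in \cite[(5.1)--(5.2)]{Kat16}. In our notation it is (\ref{eq:K2}) with $\Phi_{a,j}$ replaced by
\begin{equation}\label{eq:flat}
\Phi^\flat_{a,j}(z)=\Res_{\zeta=a}\Big[(\zeta-a)^j\phi(z,\zeta)\,\frac{\theta(\overline u+z-a)}{\theta(\overline u+z-\zeta)}\Big].
\end{equation}

\begin{prop}\label{prop:printed}
Let $0<\overline u<2\pi$. Then $\K^\flat$ is a correlation kernel for observables if and only if $\xi$ has no multiple point. If $\xi$ has a multiple point, the two-point determinant of $\K^\flat$ gives a wrong value for the mean of the observable $\sum_{j\ne l}e^{ik(X_j(t)-X_l(t))}$, for some integer $k\ge1$ and some $t\in(0,t_*)$.
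\end{prop}

\begin{proof}
Without multiple points, $\K^\flat=\K^\xi$. Suppose that $d=\max_ad_a\ge2$. Each $\Phi^\flat_{a,j}$ is a linear combination of products of $N$ real translates of $\theta$ and its derivatives. By (\ref{eq:theta}) it satisfies the assumptions of Lemma \ref{lem:shift}.

For $\eta\in\C$ define $N\times N$ matrices by
\[
A^\pm_{(a,j),(a',j')}=\frac1{j!}\,\partial_\zeta^j\big[e^{\pm ik\zeta}\Phi_{a',j'}(\zeta\pm\eta)\big]_{\zeta=a},
\]
and put $J(k,\eta)=\operatorname{tr}A^+\operatorname{tr}A^--\operatorname{tr}(A^+A^-)$. By Lemma \ref{lem:shift}, the two-point determinant of $\K^\xi$ at time $t$ satisfies
\[
\iint_{\T^2}e^{ik(x-y)}R_2(x,y)\,dx\,dy=e^{-k^2t}J(k,ikt).
\]
By Theorem \ref{thm:conj} this is the true mean. Define $J^\flat$ in the same way from $\Phi^\flat$. If $\K^\flat$ always gave the true mean, analyticity in $\eta$ would give $J^\flat(k,\eta)=J(k,\eta)$ for all integers $k\ge1$ and all $\eta\in\C$.

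For fixed $\eta$, $J$ is a sum over pairs $(a,a')$ of $e^{ik(a-a')}$ times a polynomial in $k$. The sequences $k^le^{ikc}$, with $l\ge0$ and $c\in\T$, are linearly independent. Hence the sums of the terms with $a=a'$ would agree for $J$ and $J^\flat$. Among these terms, those with $j=j'$ cancel, so the degree in $k$ is at most $2d-3$. The coefficient of $k^{2d-3}$ comes from $\{j,j'\}=\{d-1,d-2\}$. It equals $2i/((d-1)!(d-2)!)$ times
\begin{equation}\label{eq:top}
\sum_{a:\,d_a=d}\big[\Phi_{a,d-1}(a+\eta)\Phi_{a,d-2}(a-\eta)-\Phi_{a,d-2}(a+\eta)\Phi_{a,d-1}(a-\eta)\big].
\end{equation}

Put $L=\theta'/\theta$. For $d_a=d$, expanding the last factor of (\ref{eq:flat}) at $\zeta=a$ gives
\begin{equation}\label{eq:diff}
\Phi^\flat_{a,d-1}=\Phi_{a,d-1},\qquad
\Phi^\flat_{a,d-2}(z)=\Phi_{a,d-2}(z)+L(\overline u+z-a)\Phi_{a,d-1}(z).
\end{equation}
Also $\Phi_{a,d-1}(a+\eta)=\eta^{d-1}+O(\eta^d)$, by (\ref{eq:phi}). Replacing $\Phi$ by $\Phi^\flat$ therefore changes each summand of (\ref{eq:top}) by
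\begin{align*}
&\Phi_{a,d-1}(a+\eta)\Phi_{a,d-1}(a-\eta)\big[L(\overline u-\eta)-L(\overline u+\eta)\big]\\
&\qquad=2(-1)^dL'(\overline u)\,\eta^{2d-1}+O(\eta^{2d}).
\end{align*}
The leading term is the same for each $a$, and it is nonzero by (\ref{eq:concave}). Thus $J^\flat\ne J$.
\end{proof}

\noindent{\bf Remark 3.}
The printed kernel also fails if one asks only for the Fredholm formula. Take $N=2$ and $\xi=2\delta_\pi$, so that $\overline u=\pi$. Here $\mathsf r(x_1,x_2)=(\pi-x_2,\pi-x_1)$, so $\exp[c(\cos2x_1+\cos2x_2)]$ is an observable for each real $c$. Since $L(\pi)=0$, (\ref{eq:diff}) and Lemma \ref{lem:shift} give
\[
\int_0^{2\pi}\cos2x\,(\K^\flat-\K^\xi)(t,x;t,x)\,dx=-4L'(\pi)t^2+O(t^3).
\]
For small $t$ the two Fredholm determinants therefore differ at first order in $c$.

\subsection{Functionals for which the frame can be omitted}

\begin{prop}\label{prop:maximal}
{\rm(i)} Fix $t\in(0,t_*)$, and let $F$ be a bounded measurable symmetric function on $\T^N$. The equality
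\begin{equation}\label{eq:noframe}
\E[F(\bX(t))]=\frac1{N!}\int_{\T^N}F(\bx)\det\big[\K^\xi(t,x_j;t,x_k)\big]\,d\bx
\end{equation}
holds for all $\bu\in\Ac$ if and only if $F\circ\mathsf r=F\circ\mathsf r'=F$ almost everywhere.

{\rm(ii)} Let $N\ge3$, and let $f$ be bounded and measurable on $\T$. If $\sum_jf(x_j)$ is invariant under $\mathsf r$, then $f$ is almost everywhere constant.
\end{prop}

\begin{proof}
(i) Put $G=F\,h(t,\cdot)$ on $\R^N$. The set $\Ac$ is a fundamental domain for the group generated by the reflections in its walls. Let $G_*$ be the function that equals $G$ on $\Ac$ and is odd under these reflections. Write $P_t$ for the heat semigroup on $\R^N$.

By (\ref{eq:RN}) and the reflection principle, the left side of (\ref{eq:noframe}) is $P_tG_*(\bu)/h(0,\bu)$. By (\ref{eq:I}), the right side is $P_tG(\bu)/h(0,\bu)$. The function $P_t(G-G_*)$ is real analytic, and $P_t$ is injective on $L^\infty(\R^N)$. So (\ref{eq:noframe}) holds on $\Ac$ exactly when $G=G_*$ almost everywhere. Now $G$ is already odd under the reflections in the walls of $\A$. The function $h$ is odd under $\mathsf r$ and $\mathsf r'$, and vanishes only on a null set. This proves (i).

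(ii) The function $\sum_jf(x_j)$ and its composition with $\mathsf r$ are periodic under $2\pi N\Z^N$. Let $\be_j$ be the coordinate vectors. The nonzero frequencies of the first function are of the form $k\be_j$, and those of the second are of the form $k(\be_j-2\be/N)$, with $k\ne0$. The latter vectors have at least two nonzero coordinates when $N\ge3$. Hence all nonconstant Fourier coefficients of $f$ vanish.
\end{proof}

\subsection{Other values of $\beta$}\label{sec:beta}

Our results rest on the representation (\ref{eq:I}) of expectations by free BMs weighted at the final time, which is the determinantal martingale representation of \cite{Kat14,Kat16}. Call an observable \emph{rotation invariant} if it is unchanged by $\bx\mapsto\bx+s\be$, $s\in\R$, in each argument separately. No frame affects such functionals. The next result shows that for $\beta\ne2$ even these have no such representation, whatever weight is used.

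\begin{prop}\label{prop:beta}
Let $\beta>0$, $\bu\in\Ac$ and $0<T<t_*$, and let $\bX$ be a solution of (\ref{eq:SDE}) in $\overline{\Ac}$. Suppose that a bounded measurable function $H$ satisfies
\[
\E[F(\bX)]=\rE^{\bu}[F(\bb)H(\bb(T))]
\]
for all rotation invariant observables with times in $(0,T]$. Then $\beta=2$.
\end{prop}

\begin{proof}
Both $h$ and $\theta_t(\overline x)$ solve the backward heat equation, and the gradients of $\theta_t(\overline x)$ and $\Delta_t$ are orthogonal. So $\Delta_t$ solves it too. The process $\bZ=\bX^\circ$ has drift $(\beta/2)\nabla\log\Delta_t$. By Girsanov's theorem and It\^o's formula, on paths without collision up to time $T$ its law has density
\[
\Big(\frac{\Delta_T(\bb^\circ(T))}{\Delta_0(\bu^\circ)}\Big)^{\beta/2}
\exp\Big[-\int_0^TV(s,\bb^\circ(s))\,ds\Big],\qquad
V(s,\cdot)=\frac{\beta(\beta-2)}8\big|\nabla\log|\Delta_s|\big|^2,
\]
with respect to the law of $\bb^\circ$.

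Permutations and translations by $2\pi\Z^N$ induce a discrete group of isometries of $\{\overline x=0\}\cong\R^N/\R\be$, and this group preserves $V$. Rotation invariant observables are exactly the bounded measurable functions of the orbits at finitely many times. By the monotone class theorem, the assumed identity extends to all bounded measurable functionals of the path of orbits on $[0,T]$.

Choose an open ball $U$ of the hyperplane, with closure in $\A$, whose images under the group have disjoint closures. Consider the event that no collision occurs in $[0,T]$ and that the path stays in the union of these images during $[T/2,T]$. On this event let $\by(s)$, $T/2\le s\le T$, be the continuous path in $U$ with the same orbits. Both the event and $\by$ are functionals of the path of orbits.

We compute the measure induced on $\by$ by each side of the identity. Use the Markov property at $T/2$, and sum over the finitely many images of $U$ in $\A$. The right side gives a function of the two end points times the Brownian bridge measure, restricted to paths in $U$. The left side gives a strictly positive function of the end points times the same measure, multiplied by $\exp[-\int_{T/2}^TV(s,\by(s))\,ds]$.

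So for almost every pair of end points, this integral is almost surely constant on bridges that stay in $U$. It is continuous in $\by$, and the bridge has full support. Hence it is constant on all continuous paths in $U$ with these end points. Varying the path gives $\nabla V=0$ on $(T/2,T)\times U$. By analyticity $V(s,\cdot)$ is constant on $\A$. But $|\nabla\log\Delta_s|$ is unbounded near the walls, so $\beta=2$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The relations (\ref{eq:components}) use nothing about $S$ except its independence of $\bZ$. They therefore determine the correlation measures of any system with the pair interaction of eDYS$^{(2)}$ and an independent center of mass. For example, the last term of (\ref{eq:SDE}) may carry its own coupling constant. For $\bY^{(0)}$, whose center of mass is an ordinary Brownian bridge, the frame is real. By Lemma \ref{lem:D} and (\ref{eq:signed}), it is the uniform rotation $\Gamma(t)=2\pi Dt/Nt_*$.

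Proposition \ref{prop:beta} excludes representations by free BMs for $\beta\ne2$. It does not exclude exact formulas of a different kind. The infinite-particle limits proposed in \cite[Sec.~5]{Kat16} are not treated here.

\appendix
\section{Formulas for the Theta Functions}\label{sec:app}

Put $\varsigma=N(t_*-t)$. The function $\theta_t$ is odd. Its zeros are simple and form the lattice $2\pi\Z+i\varsigma\Z$. From
\begin{equation}\label{eq:gshift}
g_s(y-i\eta)=g_s(y)\,e^{i\eta y/s+\eta^2/2s}
\end{equation}
and (\ref{eq:theta}) we obtain
\begin{equation}\label{eq:quasi}
\theta_t(z+2\pi)=-\theta_t(z),\qquad
\theta_t(z+i\varsigma)=-e^{-iz+\varsigma/2}\,\theta_t(z).
\end{equation}

Jacobi's triple product identity states that
\[
\sum_{w\in\Z}(-1)^wQ^{w^2}z^w=\prod_{n\ge1}(1-Q^{2n})(1-Q^{2n-1}z)(1-Q^{2n-1}z^{-1}).
\]
With $Q=e^{-2\pi^2/\varsigma}$ and $z=\omega e^{-2\pi(\pi-x)/\varsigma}$ it becomes
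\begin{align}
\sum_w(-\omega)^wg_\varsigma(\pi+2\pi w-x)
={}&g_\varsigma(\pi-x)\prod_{n\ge1}\big(1-e^{-4\pi^2n/\varsigma}\big)
\big(1-\omega e^{-2\pi(2\pi n-x)/\varsigma}\big)\notag\\
&\times\prod_{n\ge1}\big(1-\omega^{-1}e^{-2\pi(2\pi(n-1)+x)/\varsigma}\big).\label{eq:triple}
\end{align}
For $\omega=1$ and $0<x<2\pi$, every factor is positive and log-concave in $x$. Hence
\begin{equation}\label{eq:concave}
\theta_t>0\quad\text{and}\quad(\log\theta_t)''\le-1/\varsigma\qquad\text{on }(0,2\pi).
\end{equation}

Finally we recall the proof of (\ref{eq:h}). Let $\cV_t$ be defined by (\ref{eq:V}) with $t_*-t$ in place of $t_*$. By (\ref{eq:gshift}) and $e^{iNv_j}=-\epsilon$, we have $f_j(t,\cdot)\in\cV_t$. The Fourier coefficients of an element of $\cV_t$ are determined by $N$ consecutive ones, so $\dim\cV_t\le N$. The expansion
\[
f_j(t,z)=\frac1{2\pi}\sum_{l\in\Z+N/2}e^{-l^2(t_*-t)/2}\,e^{il(v_j-z)}
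\]
and the Vandermonde determinant show that the $f_j(t,\cdot)$ are linearly independent. They therefore form a basis of $\cV_t$, and $h(t,\cdot)\not\equiv0$.

As functions of any one variable $x_j$, both $h$ and $\theta_t(\overline x)\prod_{k<l}\theta_t(x_l-x_k)$ belong to $\cV_t$ and vanish at the other $x_k$. For generic values of those variables, their ratio is an elliptic function with at most one simple pole in a period cell, and hence is constant. This proves (\ref{eq:h}) with $c(t)\ne0$.

\begin{thebibliography}{99}

\bibitem{BR05} A. Borodin and E. M. Rains, Eynard--Mehta theorem, Schur process, and their Pfaffian analogs, J. Stat. Phys. {\bf 121} (2005), 291--317.

\bibitem{CL97} E. C\'epa and D. L\'epingle, Diffusing particles with electrostatic repulsion, Probab. Theory Related Fields {\bf 107} (1997), 429--449.

\bibitem{EM98} B. Eynard and M. L. Mehta, Matrices coupled in a chain: I. Eigenvalue correlations, J. Phys. A {\bf 31} (1998), 4449--4456.

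\bibitem{For10} P. J. Forrester, {\it Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{HH19} C. Hanga and C. Hughes, Probabilistic models for Gram's Law, arXiv:1911.03190.

\bibitem{Joh04} K. Johansson, Determinantal processes with number variance saturation, Comm. Math. Phys. {\bf 252} (2004), 111--148.

\bibitem{Kat14} M. Katori, Determinantal martingales and noncolliding diffusion processes, Stochastic Process. Appl. {\bf 124} (2014), 3724--3768.

\bibitem{Kat15} M. Katori, Elliptic determinantal process of type A, Probab. Theory Related Fields {\bf 162} (2015), 637--677.

\bibitem{Kat16} M. Katori, Elliptic Bessel processes and elliptic Dyson models realized as temporally inhomogeneous processes, J. Math. Phys. {\bf 57} (2016), 103302; arXiv:1605.02931. Numbering refers to the version dated 22 September 2016.

\bibitem{Kat17} M. Katori, Elliptic determinantal processes and elliptic Dyson models, SIGMA {\bf 13} (2017), 079.

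\bibitem{KT10} M. Katori and H. Tanemura, Non-equilibrium dynamics of Dyson's model with an infinite number of particles, Comm. Math. Phys. {\bf 293} (2010), 469--497.

\bibitem{Kem97} A. W. Kemp, Characterizations of a discrete normal distribution, J. Statist. Plann. Inference {\bf 63} (1997), 223--229.

\bibitem{LW16} K. Liechty and D. Wang, Nonintersecting Brownian motions on the unit circle, Ann. Probab. {\bf 44} (2016), 1134--1211.

\bibitem{MM18} A. Mironov and A. Morozov, Sum rules for characters from character-preservation property of matrix models, arXiv:1807.02409.

\bibitem{Mir26} Z. S. Mirsajjadi, Infinite-particle determinantal dynamics from Brownian motion on $\mathrm{GL}_N(\C)$, arXiv:2609.35383.

\bibitem{Nis24} S. Nishigaki, Eigenphase distributions of unimodular circular ensembles, arXiv:2401.09045.

\bibitem{RS06} H. Rosengren and M. Schlosser, Elliptic determinant evaluations and the Macdonald identities for affine root systems, Compos. Math. {\bf 142} (2006), 937--961.

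\end{thebibliography}

\end{document}
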